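# The Reliability Function of the Relay Channel with Feedback at High Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability function of the discrete memoryless relay channel with feedback is determined exactly on an interval of rates ending at capacity, for every channel with positive transition probabilities. No degradedness or symmetry is assumed. The answer is a single-letter expression in which the two cuts of the cutset bound are averaged inside Gallager's function. It is achieved by an adaptive decode-forward scheme that avoids the block-Markov penalty. The converse also yields a sphere-packing bound for all relay channels, with or without feedback, which strengthens the known Haroutunian-type bound. Both directions use Blackwell's approachability argument. The exponent is evaluated in closed form for full-duplex and half-duplex binary relays.

## I. Introduction

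In the relay channel [1], a sender with input $X_1$ communicates with a receiver with output $Y_3$. It is helped by a relay that observes $Y_2$ and transmits $X_2$. The capacity is unknown in general. However, when the outputs are fed back to the sender and the relay, Cover and El Gamal [2] showed that it equals the cutset bound

$$C=\max_{P}\min\{I_1,I_2\},\qquad I_1=I(X_1;Y_2Y_3|X_2),\quad I_2=I(X_1X_2;Y_3). \tag{1}$$

Much less is known about the error probability below capacity. Tan [3] derived achievable exponents for two block-Markov schemes, and an upper bound by a feedback argument in the style of Haroutunian [4]. The achievable exponents are divided by the number of blocks $b$. Since $b$ must exceed $C/(C-R)$ at rate $R$, this division costs a factor of order $C-R$. The upper bound has no such factor. Among the questions left open in [3] are whether the upper bound can be sharpened to sphere-packing form, and what can be said when feedback is present.

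We address both questions. Let $W$ be the channel, and let $I_i(P,V)$ denote the quantities in (1) under an input distribution $P$ and a channel $V$. Define

$$E_0(\rho)=\min_{\substack{p_1,p_2\ge0\\ p_1+p_2=\rho}}\ \max_P\ \min_V\ \big\{D(V\|W|P)+p_1I_1(P,V)+p_2I_2(P,V)\big\}. \tag{2}$$

Our main result is that, if $W$ has positive entries, the reliability function with feedback is

$$E_{\rm fb}(R)=\max_{\rho\ge0}\{E_0(\rho)-\rho R\} \tag{3}$$

for all $R$ in an interval $(R_0,C)$. This is a relay counterpart of the classical determination of the reliability function above the critical rate [5], [6].

### A. Main Contributions

First, we show that $E_0(\rho)-\rho R$ is achievable with feedback for every relay channel and all sufficiently small $\rho$. The encoders track how much each cut has suffered from the noise, and they shift the input distribution toward the cut that is behind. The relay decodes short packets, and its mistakes are undone by an alarm signal that consumes no rate.

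Second, we prove a sphere-packing bound for every relay channel, with or without feedback. The auxiliary channel in the change of measure is adapted to the transmitted symbols by the same rule that the encoders use in the direct part.

Third, we show that the two arguments meet near capacity. The sphere-packing bound optimizes over $\rho$ and the cut weights in the opposite order to (3), so this requires a stronger, two-stage converse. As a consequence, $E_{\rm fb}(R)\sim(C-R)^2/(2v)$ as $R\uparrow C$, with an explicit $v$.

### B. Related Work

The closest work is [3]. Decode-forward exponents were also derived by Bradford and Laneman [7]. Ling and Scarlett [8], [9] obtained exact exponents for certain tandems and networks, for a fixed number of messages or at zero rate. Fong and Tan proved strong converses for networks in which the cutset bound is tight [10]. We are not aware of an earlier exact result at positive rates for general relay channels with feedback.

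For point-to-point channels with feedback, the sphere-packing bound was sketched by Augustin [11] and proved in full by Nakiboğlu [12]. We take from them the ideas of tilting the channel separately on sub-blocks and of averaging over the tilts. The rule by which we choose the tilts and the input distributions is Blackwell's [13].

The code also uses known ingredients. Reducing a list through feedback is due to Ahlswede [14]. A special signal that is detected reliably at no cost in rate appears in [15], [16]. Rewinding a transcript is standard in interactive coding [17], and Sahai [18] identified the importance of reliable flow control for exponents with feedback. One example uses the dynamic decode-forward protocol of [19].

### C. Structure of Paper

Section II contains the definitions and two basic lemmas. Sections III, IV and V present the achievable exponent, the upper bound and the exact result. In each, the theorem is followed by remarks and then by its proof. Section VI evaluates two examples, and Section VII concludes. Supporting proofs are in the appendices.

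## II. Preliminaries

### A. General Notation

Alphabets are finite, logarithms are natural, and $[K]=\{1,\dots,K\}$. We write $x=(x_1,x_2)\in\mathcal X$ and $y=(y_2,y_3)\in\mathcal Y$. For a channel $V:\mathcal X\to\mathcal Y$, its $Y_3$-marginal is $V_3$.

Let $I(P,V)=(I_1(P,V),I_2(P,V))$ and $I(P)=I(P,W)$. Both components are concave in $P$, convex in $V$, and at most $A:=\log|\mathcal X|$. For $p\in\mathbb R_+^2$ let $|p|=p_1+p_2$, and let $\Lambda=\{\lambda\in\mathbb R_+^2:|\lambda|=1\}$. By the minimax theorem,

$$C=\min_{\lambda\in\Lambda}\max_P\lambda\cdot I(P).$$

We assume throughout that $C>0$.

### B. The Method of Types

We use the following facts about sequences of length $\ell$ [6, Ch. 2].

1. If the input has type $P$, then the input and output of $W$ have joint type $P\times V$ with probability at most $e^{-\ell D(V\|W|P)}$.
2. Fix $x_2^\ell$ and $y^\ell$, and draw $x_1^\ell$ uniformly subject to $(x_1^\ell,x_2^\ell)$ having type $P$. The joint type is $P\times V$ with probability at most $(\ell+1)^{|\mathcal X|}e^{-\ell I_1(P,V)}$.
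3. Fix $y_3^\ell$, and draw $(x_1^\ell,x_2^\ell)$ uniformly from the type class of $P$. The joint type is $P\times V_3$ with probability at most $(\ell+1)^{|\mathcal X|}e^{-\ell I_2(P,V)}$.

### C. The Relay Channel and Definition of Reliability Function

**Definition 1.** A feedback code of length $n$ and rate $R$ has a message $M$ that is uniform on $[\lceil e^{nR}\rceil]$. The input $X_{1t}$ is a function of $(M,Y^{t-1})$, the input $X_{2t}$ is a function of $Y^{t-1}$, and the decision is a function of $Y_3^n$. Given the past, $Y_t$ has law $W(\cdot|X_t)$.

This is the feedback model of [2]. Let $P_e^*(n,R)$ be the least average error probability of such a code. Let $E_{\rm fb}(R)$ and $\bar E_{\rm fb}(R)$ be the limit inferior and the limit superior of $-\frac1n\log P_e^*(n,R)$. The reliability function $E(R)$ without feedback is at most $E_{\rm fb}(R)$.

### D. The Cutset Gallager Function

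For $p\in\mathbb R_+^2$ define

$$G(p,P)=\min_V\{D(V\|W|P)+p\cdot I(P,V)\},\qquad G(p)=\max_PG(p,P).$$

Thus $E_0(\rho)=\min_{\lambda\in\Lambda}G(\rho\lambda)$.

An *option* is a triple $o=(V,q_1,q_2)$. Here $V$ is a channel that vanishes wherever $W$ does, $q_1(y|x_2)$ is a positive conditional distribution, and $q_2(y_3)$ is a positive distribution. Put

$$d_o(x)=D\big(V(\cdot|x)\|W(\cdot|x)\big),\qquad a_o(x)=\Big(D\big(V(\cdot|x)\|q_1(\cdot|x_2)\big),\ D\big(V_3(\cdot|x)\|q_2\big)\Big).$$

**Lemma 1.**

(a) $G(p,P)$ is jointly continuous, concave in $P$, and $A$-Lipschitz in each $p_i$.

(b) The ratio $G(sp)/s$ is nonincreasing in $s>0$. Hence so is $E_0(\rho)/\rho$ in $\rho$.

(c) As $p\to0$, every minimizer $V$ in $G(p,P)$ satisfies $I(P,V)=I(P)+o(1)$, uniformly in $P$. Also $G(p,P)\le p\cdot I(P)$ and $E_0(\rho)=\rho C-o(\rho)$.

(d) $G(p)=\inf_o\max_x\{d_o(x)+p\cdot a_o(x)\}$.

The proof is in Appendix A.

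### E. Blackwell's Argument

We need only the following elementary form of approachability [13].

**Lemma 2.** Let $g_1,\dots,g_m\in\mathbb R^2$ have Euclidean norm at most $\Gamma$. Set $Q_0=0$ and $Q_k=(Q_{k-1}+g_k)^+$, where the positive part is taken componentwise. If $Q_{k-1}\cdot g_k\le0$ for every $k$, then both components of $g_j+\dots+g_k$ are at most $\Gamma\sqrt m$ for all $j\le k$.

*Proof.* We have $g_j+\dots+g_k\le Q_k$ componentwise, and

$$\|Q_k\|^2\le\|Q_{k-1}+g_k\|^2\le\|Q_{k-1}\|^2+\Gamma^2.\qquad\blacksquare$$

## III. Adaptive Decode-Forward

### A. The Achievable Error Exponent

**Theorem 1.** For every relay channel there is a $\rho_0>0$ such that, for all $R>0$,

$$E_{\rm fb}(R)\ge\max_{0\le\rho\le\rho_0}\{E_0(\rho)-\rho R\}.$$

### B. Remarks on the Achievable Exponent

1. The exponent is not divided by a number of blocks. The relay decodes packets of size $o(n)$, while the receiver decodes only once, at the end.
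2. Information can be held up at the first cut until some time, and at the second cut afterwards. The code must therefore protect each cut on every time interval, which is what Lemma 2 provides.
3. The value of $\rho_0$ is set by the reliability of the control signals. For $\rho\le\rho_0$, a control error is too improbable to matter relative to the time that it wastes.

### C. Proof of Theorem 1

The relay must always be able to hear the sender. The next lemma, proved in Appendix B, shows that this costs nothing.

**Lemma 3.** There is a $\rho_1>0$ with the following property. For all $\rho\in(0,\rho_1]$ we have $E_0(\rho)>0$, and for each $\lambda\in\Lambda$ some $P$ satisfies $I_1(P)\ge C/2$ and $G(\rho\lambda,P)\ge E_0(\rho)$.

**Parameters.** Fix $\rho\in(0,\rho_1]$ and $0<h<E_0(\rho)$. Note that $h\le\rho A$. Divide time into $N=\lfloor n/\ell\rfloor$ *slots* of length $\ell=\lfloor n^{2/3}\rfloor$. Let

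$$L=\lfloor n^{1/9}\rfloor,\qquad K=\lceil e^{\ell L^2}\rceil,\qquad B=\log K,\qquad F=\lceil nR/B\rceil .$$

Then $N\log n=o(\ell)$, $L=o(N)$, $B=o(n)$ and $F\ell L=o(n)$.

We construct a code whose message is a string of *packets* $(w_1,\dots,w_F)\in[K]^F$. A subcode then has the required size and no larger error probability. By convention, $w_\phi=1$ for $\phi>F$.

Let $\mathcal P$ be the set of $\ell$-types $P$ with $I_1(P)\ge C/3$. By Lemma 3 and continuity, for large $n$ every $\lambda\in\Lambda$ has a type $P_\lambda\in\mathcal P$ with

$$G(\rho\lambda,P_\lambda)\ge h. \tag{4}$$

**Alarm and Control Signals.** In every slot the relay works with some $P\in\mathcal P$ and sends a sequence $x_2^\ell$ of type $P_{X_2}$. A *regular* transmission is any $x_1^\ell$ for which $(x_1^\ell,x_2^\ell)$ has type $P$.

Let $q_P(y|x_2)$ be the conditional law of $Y$ given $X_2$ under $P\times W$. An *alarm* is sent by choosing, for each letter $x_2$, an $x_1$ that maximizes $\|W(\cdot|x_1,x_2)-q_P(\cdot|x_2)\|_1$.

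Since $I_1(P,q_P)=0$ and $I_1(P)\ge C/3$, uniform continuity gives $\|P\times W-P\times q_P\|_1\ge2\eta$ for some $\eta>0$ that depends only on $W$. The mean joint type of $(x_2^\ell,y^\ell)$ equals $P_{X_2}\times q_P$ under a regular transmission. Under an alarm it is at distance at least $2\eta$ from this point.

The relay *hears an alarm* if the observed joint type is at distance more than $\eta$ from $P_{X_2}\times q_P$. By Hoeffding's inequality, both kinds of mishearing have probability exponentially small in $\ell$, uniformly over $P$ and the input sequences.

For *control slots*, fix a type in $\mathcal P$ that approximates a maximizer in (1), together with a relay sequence. Some letter $x_2$ contributes at least $C/|\mathcal X_2|$ to $I_1$ at this maximizer. On the positions where that letter is sent, use a constant-composition code [6, Thm. 10.2]. This gives exponentially many regular transmissions that the relay can decode with exponentially small maximal error probability.

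Call a slot *faulty* if an alarm is missed, a regular transmission is heard as an alarm, or a control word is decoded incorrectly. There is a $c>0$, depending only on $W$, such that for large $n$:

- a control slot can carry $e^{c\ell}$ different words;
- given the past, each slot is faulty with probability at most $e^{-c\ell}$.

We set $\rho_0=\min\{1,\rho_1,c/(4A)\}$ and assume $\rho\le\rho_0$.

**Random Codebook Generation.** Generate an independent *subcodebook* for every slot $t$, every $P\in\mathcal P$, and every string $u$ of at most $N$ packets. It consists of a uniformly drawn sequence $x_2(t,P,u)$ of type $P_{X_2}$, and $K$ sequences $x_1(t,P,u,w)$, $w\in[K]$. The latter are drawn independently and uniformly, subject to having joint type $P$ with $x_2(t,P,u)$.

**Encoding Without Faults.** A *block* consists of $L$ data slots followed by a control slot. Suppose that the current type is $P$ and that the relay has decoded the string $u$ of the first $f$ packets. In data slot $t$, the relay sends $x_2(t,P,u)$ and the sender sends $x_1(t,P,u,w_{f+1})$.

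Through feedback, the sender learns the joint type $P_t\times V_t$ of the slot. Write

$$D_t=D(V_t\|W|P_t),\qquad I_{i,t}=I_i(P_t,V_t).$$

After the $L$ data slots, the sender does the following.

1. It updates $Q\leftarrow(Q+g)^+$, where $g$ has components $h-\frac1L\sum_t(D_t+\rho I_{i,t})$ for $i=1,2$. Initially $Q=0$. The next type is $P_\lambda$ with $\lambda=Q/|Q|$. When $Q=0$, and in particular in the first block, we take $\lambda=(\frac12,\frac12)$.
2. It *closes* the current packet if $\ell\sum_tI_{1,t}\ge B$, where the sum is over all data slots that have carried this packet. In that case it lists every $w\in[K]$ whose codewords have the joint types $P_t\times V_t$ with the relay sequences and outputs of those slots. The list contains $w_{f+1}$.
3. It sends a control word containing the $L$ joint types, the next type and, if the packet is closed, the position of $w_{f+1}$ in the list.

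The relay can compute the list from the announced types, and so it recovers the packet.

We say that *overflow* occurs if one of the sender's lists has more than $e^{c\ell/2}$ entries. The sender then announces an arbitrary position, and we count the event as an error. The number of control words needed is at most $e^{c\ell/2+O(L\log n)}\le e^{c\ell}$.

**Encoding With Faults.** The relay keeps a *record* of accepted slots. It runs the protocol above as though no other slots had occurred, always using the actual slot number $t$ to index codewords. Meaningless control information is replaced by a default value.

If the relay hears an alarm, it discards the current slot and deletes the last entry of the record, if there is one. Otherwise it appends the current slot.

The sender knows the record through feedback. The *clean part* of the record is the part before its first incorrectly decoded control slot. If the whole record is clean, the sender follows the protocol, applied to the slots of the record. Otherwise it sends an alarm.

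Consider the length of the clean part minus the length of the remainder. A slot that is not faulty increases this number by one, and a faulty slot decreases it by at most one. Let $\mathcal N$ be the set of faulty slots, and let $\nu=|\mathcal N|$. Let $\mathcal T$ be the set of data slots in the complete blocks of the final clean part. Then $\mathcal T\cap\mathcal N=\emptyset$ and

$$J:=|\mathcal T|\ge N-2\nu-o(N). \tag{5}$$

The blocks of the clean part obey the fault-free protocol. By (4), each of them satisfies $Q\cdot g\le0$. The vectors $g$ are bounded, so Lemma 2 applies. If $\mathcal I\subset\mathcal T$ is the set of data slots of any run of consecutive blocks, then

$$\sum_{t\in\mathcal I}(D_t+\rho I_{i,t})\ge h|\mathcal I|-O(\sqrt{NL}),\qquad i=1,2. \tag{6}$$

**Decoding.** A *schedule* $\sigma$ specifies a set $\mathcal T\subset[N]$ and, for each $t\in\mathcal T$, a joint type $P_t\times V_t$ with $P_t\in\mathcal P$ and an integer $f_t\in\{0,\dots,N\}$. In the true schedule, $f_t$ is the number of packets decoded before slot $t$ in the record. There are $e^{O(N\log n)}$ schedules.

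Together with a schedule, each message determines codewords for the slots of $\mathcal T$. The message *fits* the schedule if, in each such slot, its codewords and the receiver's output have joint type $P_t\times(V_t)_3$. Define the score

$$\pi(\sigma)=\min_{1\le\phi\le F}\Big\{(\phi-1)B+\ell\sum_{t\in\mathcal T:\,f_t\ge\phi}I_{2,t}\Big\}.$$

The receiver finds a fitting pair of largest score and outputs its message. In the absence of overflow, the true message fits the true schedule.

**Analysis of Error Probability.** Fix the transmitted message.

We first bound the probability of overflow. Up to the first overflow, every list is specified by a prefix of the message, a set of slots, their joint types and their outputs. There are $e^{O(n)}$ such specifications. Fix one for which $\ell\sum_t I_{1,t}\ge B$, and condition on the relay codewords. By Fact 2 of Section II-B, the list size is binomial with mean $\mu\le e^{O(N\log n)}=e^{o(\ell)}$. It exceeds $k=e^{c\ell/2}$ with probability at most $(e\mu/k)^k\le e^{-k}$. By the union bound, overflow has super-exponentially small probability.

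Next, reveal each subcodebook only when the relay uses it. The transmission depends only on revealed subcodebooks. Hence, given the transmission, the others are still independent with their original laws. For $t\in\mathcal T$, and without overflow, the only revealed subcodebook with index $t$ belongs to a prefix of the true message.

Consider a schedule $\sigma'$ and a message whose first wrong packet is number $\phi$. There are at most $e^{FB-(\phi-1)B}$ such messages. In each slot $t\in\mathcal T'\cap\mathcal T$ with $f_t'\ge\phi$, this pair uses an unrevealed subcodebook, so Fact 3 applies. At most $N-J$ slots of $\mathcal T'$ lie outside $\mathcal T$. The expected number of these messages that fit $\sigma'$ is therefore at most

$$\exp\{FB-\pi(\sigma')+\ell A(N-J)+o(n)\}.$$

An error requires $\pi(\sigma')\ge\pi(\sigma)$, where $\sigma$ is the true schedule. Sum over $\phi$ and $\sigma'$, and use $\min\{1,z\}\le z^\rho$. Given a transmission without overflow, the error probability is at most

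$$\exp\big\{\rho[nR-\pi(\sigma)+\ell A(N-J)]+o(n)\big\}. \tag{7}$$

For every codebook, we may condition slot by slot and use Fact 1. This shows that a given pair $(\sigma,\mathcal N)$ occurs with probability at most

$$\exp\Big\{-\ell\sum_{t\in\mathcal T}D_t-c\ell\nu\Big\}. \tag{8}$$

Let $\phi$ attain the minimum in $\pi(\sigma)$. The slots with $f_t<\phi$ carry the first $\phi$ packets, and each packet accumulates at most $B+\ell LA$ in the closing rule. Hence

$$\ell\sum_{t\in\mathcal T:\,f_t<\phi}I_{1,t}\le\phi(B+\ell LA)=(\phi-1)B+o(n).$$

Apply (6) with $i=1$ to these slots, and with $i=2$ to the remaining ones. This gives

$$\ell\sum_{t\in\mathcal T}D_t+\rho\,\pi(\sigma)\ge\ell Jh-o(n).$$

By (5), the product of (7) and (8) is thus at most

$$\exp\big\{-n(h-\rho R)-\ell\nu(c-2h-2\rho A)+o(n)\big\}.$$

Here $c-2h-2\rho A\ge c-4\rho A\ge0$, and there are only $e^{o(n)}$ pairs $(\sigma,\mathcal N)$. Some codebook therefore has average error probability at most $e^{-n(h-\rho R)+o(n)}$. Letting $h\uparrow E_0(\rho)$ completes the proof. $\blacksquare$

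## IV. An Upper Bound for the Reliability Function

### A. The Sphere-Packing Bound

**Theorem 2.** For every relay channel and all $R'>R\ge0$,

$$E(R')\le\bar E_{\rm fb}(R')\le E_{\rm sp}(R):=\inf_{\lambda\in\Lambda}\ \sup_{\rho\ge0}\ \{G(\rho\lambda)-\rho R\}.$$

This follows from the next statement on taking $\rho'=0$, $\tilde\lambda=\lambda$ and $\xi=R$.

**Proposition 1.** Let $\lambda,\tilde\lambda\in\Lambda$, $\rho'\ge0$, $\xi\ge R\ge0$ and $E<\infty$ satisfy

$$G(\rho'\lambda+s\tilde\lambda)\le E+(\rho'+s)R\qquad\text{for all }s\ge0, \tag{9}$$

$$G(\rho\lambda)\le E-\rho'(\xi-R)+\rho\xi\qquad\text{for all }\rho\ge0. \tag{10}$$

Then $\bar E_{\rm fb}(R')\le E$ for all $R'>R$.

### B. Remarks on the Upper Bound

1. The upper bound of [3] is the minimum of $\max_PD(V\|W|P)$ over all $V$ whose cutset bound is at most $R$. For such a $V$, some $\lambda$ satisfies $\max_P\lambda\cdot I(P,V)\le R$. Then $G(\rho\lambda)\le\max_PD(V\|W|P)+\rho R$ for all $\rho$. Hence $E_{\rm sp}(R)$ never exceeds that bound.
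2. If $X_2$ and $Y_2$ are constant, $E_{\rm sp}$ is the classical sphere-packing exponent, and Theorem 2 reduces to the result of [11], [12]. Haroutunian's exponent is strictly larger for typical asymmetric channels [12], so the improvement over [3] can be strict.
3. The function $\rho\mapsto G(\rho\lambda)$ need not be concave, so the infimum and supremum in $E_{\rm sp}$ cannot simply be exchanged. Proposition 1 allows rays that do not pass through the origin. This extra freedom is used in Section V.

### C. Proof of Proposition 1

Fix $\varepsilon>0$ with $R+3\varepsilon<R'$, and fix a feedback code of rate $R'$.

**A Finite Menu of Options.** For an option $o$, define the vector

$$g_o(x)=\Big(d_o(x)+\rho'\lambda\cdot a_o(x)-E-\rho'R-\varepsilon,\ \ \tilde\lambda\cdot a_o(x)-R-\varepsilon\Big).$$

We claim that for each nonzero $z\in\mathbb R_+^2$, some option has $z\cdot g_o(x)<0$ for all $x$. For $z=(1,s)$, use (9) and Lemma 1(d) to choose $o$ with

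$$d_o(x)+(\rho'\lambda+s\tilde\lambda)\cdot a_o(x)<E+(\rho'+s)R+\varepsilon\qquad\text{for all }x.$$

For $z=(0,1)$, take the same option with $s$ large. Since $d_o$ and $a_o$ are nonnegative, it satisfies $\tilde\lambda\cdot a_o(x)<R+\varepsilon$. This proves the claim. The inequalities are strict, so by compactness a finite menu of options serves all $z$.

By (10), the same argument gives a second finite menu for the vectors

$$g_o'(x)=\Big(d_o(x)-E+\rho'(\xi-R)-\varepsilon,\ \ \lambda\cdot a_o(x)-\xi-\varepsilon\Big).$$

**The Auxiliary Measure.** Divide time into sub-blocks of length $\lfloor\sqrt n\rfloor$, the last one possibly shorter. Under a measure $\tilde{\mathbb P}$, the code runs as usual, but the outputs in each sub-block are generated by the channel $V$ of an option. The option is chosen at the start of the sub-block as a function of the past inputs. Let $d_t$ and $a_t$ be the values of $d_o$ and $a_o$ at the actual input $X_t$, and put $S_\tau=\sum_{t\le\tau}\lambda\cdot a_t$.

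In the first stage, apply the recursion of Lemma 2 to the sums of $g_o(X_t)$ over sub-blocks. At each step, take the option that serves $z=Q$, or any option of the menu if $Q=0$. This stage ends at the first sub-block boundary $\tau\in[0,n]$ at which

$$S_\tau+(n-\tau)\xi\le nR. \tag{11}$$

In the second stage, restart the recursion with $g'_o$ and the second menu. By Lemma 2, in each stage both components of the total are at most $O(n^{3/4})$, along every sample path.

We claim that along every sample path,

$$\sum_{t\le n}d_t\le n(E+\varepsilon)+o(n),\qquad\min_{i=1,2}\sum_{t\le n}a_{t,i}\le n(R+\varepsilon)+o(n). \tag{12}$$

Suppose first that (11) never holds. Then $S_n>nR$, so the first component of $g_o$ gives the first bound in (12). The second component gives the second bound.

Suppose instead that the first stage ends at $\tau$. The left side of (11) starts at $n\xi\ge nR$ and moves by $O(\sqrt n)$ in each sub-block. Hence $S_\tau=nR-(n-\tau)\xi+O(\sqrt n)$, and

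$$\sum_{t\le\tau}d_t\le\tau(E+\rho'R+\varepsilon)-\rho'S_\tau+o(n)=\tau(E+\varepsilon)+\rho'(n-\tau)(\xi-R)+o(n).$$

The second stage adds at most $(n-\tau)(E-\rho'(\xi-R)+\varepsilon)+o(n)$ to this sum. It also gives

$$S_n\le S_\tau+(n-\tau)(\xi+\varepsilon)+o(n)\le n(R+\varepsilon)+o(n).$$

So (12) holds in this case too.

**Change of Measure.** Using the option in force at each time, define

$$Z_0=\sum_t\log\frac{V(Y_t|X_t)}{W(Y_t|X_t)},\qquad Z_1=\sum_t\log\frac{V(Y_t|X_t)}{q_1(Y_t|X_{2t})},\qquad Z_2=\sum_t\log\frac{V_3(Y_{3t}|X_t)}{q_2(Y_{3t})}.$$

Under $\tilde{\mathbb P}$, these differ from $\sum_t d_t$, $\sum_t a_{t,1}$ and $\sum_t a_{t,2}$ by martingales with bounded increments. By (12) and Chebyshev's inequality, with $\tilde{\mathbb P}$-probability $1-o(1)$,

$$Z_0\le n(E+2\varepsilon)\qquad\text{and}\qquad\min\{Z_1,Z_2\}\le n(R+2\varepsilon). \tag{13}$$

Now fix one of the $e^{O(\sqrt n)}$ possible sequences of options, and define two further measures with these options held fixed.

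- Under $\mathbb P_1$, the output $Y_t$ is drawn from $q_1(\cdot|X_{2t})$.
- Under $\mathbb P_2$, the output $Y_{3t}$ is drawn from $q_2$. Then $Y_{2t}$ is drawn from its conditional law under $V$ given $(X_t,Y_{3t})$, which is chosen arbitrarily where it is undefined.

Since $X_{2t}$ is a function of $Y^{t-1}$, the sequence $Y_3^n$ is independent of $M$ under both measures. Each of them therefore gives correct decoding a probability of at most $e^{-nR'}$.

On the outcomes of positive $\tilde{\mathbb P}$-probability that produce the fixed sequence of options, $\tilde{\mathbb P}=e^{Z_i}\mathbb P_i$. Summing over the sequences gives, for $i=1,2$,

$$\tilde{\mathbb P}\big(\text{correct},\ Z_i\le n(R+2\varepsilon)\big)\le e^{O(\sqrt n)+n(R+2\varepsilon)-nR'}\longrightarrow0.$$

Together with (13), this shows that the event $\{\text{error},\ Z_0\le n(E+2\varepsilon)\}$ has $\tilde{\mathbb P}$-probability $1-o(1)$, uniformly over codes. Its probability under $W$ is thus at least $(1-o(1))e^{-n(E+2\varepsilon)}$. Let $\varepsilon\downarrow0$. $\blacksquare$

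## V. The Reliability Function at High Rates

### A. The Exact Exponent

For $x$ in the support of $P$, define the information densities of the two cuts by

$$\iota(x,y)=\Big(\log\frac{W(y|x)}{q_P(y|x_2)},\ \log\frac{W_3(y_3|x)}{(PW_3)(y_3)}\Big),$$

and let $U(P,p)=\sum_xP(x)\operatorname{Var}[\,p\cdot\iota(x,Y)\mid X=x\,]$. The optimal inputs and the optimal weights are

$$\Pi=\{P:I_1(P)\ge C,\ I_2(P)\ge C\},\qquad\Lambda^*=\{\lambda\in\Lambda:\max_P\lambda\cdot I(P)=C\}.$$

**Theorem 3.** Suppose that $W(y|x)>0$ for all $x,y$. There is an $R_0<C$ such that, for all $R\in(R_0,C)$,

$$\lim_{n\to\infty}-\frac1n\log P_e^*(n,R)=\max_{\rho\ge0}\{E_0(\rho)-\rho R\}.$$

As $R\uparrow C$, this exponent equals $(1+o(1))(C-R)^2/(2v)$, where

$$v=\max_{\lambda\in\Lambda^*}\ \min_{P\in\Pi}\ U(P,\lambda)>0. \tag{14}$$

### B. Remarks on the Exact Exponent

1. The optimal inputs and weights need not be unique, and either cut may have slack.
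2. When $\Lambda^*$ is a single interior point, $v$ is the variance of a weighted sum of the two information densities. Their fluctuations can partly cancel, because the encoders convert a surplus on one cut into rate on the other.
3. Positivity of $W$ enters only through Lemma 4 below. Theorems 1 and 2 do not need it.

### C. Proof of Theorem 3

The following lemma is proved in Appendix C.

**Lemma 4.** Suppose that $W$ is positive.

(a) As $p\to0$, $G(p,P)=p\cdot I(P)-\frac12U(P,p)+O(|p|^3)$ uniformly in $P$. The function $U$ is continuous.

(b) For some constant $c_1$, the function $G(p)+c_1\|p\|^2$ is convex on $\{p\in\mathbb R_+^2:|p|\le\frac14\}$.

(c) If $\lambda\in\Lambda$ and $\lambda\cdot I(P)>0$, then $U(P,\lambda)>0$.

(d) One can choose a minimizer $\lambda(\rho)$ of $G(\rho\lambda)$ so that, for small $\rho>0$, both $\lambda(\rho)$ and $E_0(\rho)$ are convergent series in a fractional power of $\rho$. The function $G(\rho\lambda)$ has such an expansion for each fixed $\lambda$.

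**Step 1: Expansions.** Let $\lambda^\circ=\lim_{\rho\downarrow0}\lambda(\rho)$. By Lemma 4(a), $\lambda^\circ\in\Lambda^*$. By parts (a) and (d), there are finite constants $v_0\le v$ such that

$$E_0(\rho)=C\rho-\tfrac12v\rho^2+o(\rho^2),\qquad G(\rho\lambda^\circ)=C\rho-\tfrac12v_0\rho^2+o(\rho^2). \tag{15}$$

These expansions may be differentiated twice. By part (c), $U(P,\lambda^\circ)$ is bounded away from zero on the compact set $\{P:\lambda^\circ\cdot I(P)\ge C/2\}$. Hence $v_0>0$. Appendix D shows that the constant $v$ in (15) is given by (14).

For small $r>0$, put $R=E_0'(r)$ and $E=E_0(r)-rR$. As $r$ varies, $R$ covers an interval ending at $C$. In what follows, $o(1)$ refers to $r\downarrow0$. We have

$$C-R=(v+o(1))r,\qquad E=(v+o(1))r^2/2. \tag{16}$$

For any fixed $s_0$, uniformly for $0<\rho\le s_0r$, we also have

$$E+\rho R-E_0(\rho)=(v+o(1))(\rho-r)^2/2. \tag{17}$$

The function $E_0$ is concave near zero, and $E_0(\rho)/\rho$ is nonincreasing. So $E=\max_{\rho\ge0}\{E_0(\rho)-\rho R\}$ for small $r$, and Theorem 1 gives $E_{\rm fb}(R)\ge E$. Since $E$ is continuous in $R$, it remains to verify (9) and (10) for all small $r$. The asymptotic formula then follows from (16).

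**Step 2: Choice of the Ray.** Let $\zeta=(1,-1)$, and define $\gamma$ by

$$\rho\lambda(\rho)=\rho\lambda^\circ+\gamma(\rho)\zeta.$$

If $\gamma$ vanishes near zero, take $\lambda=\tilde\lambda=\lambda^\circ$, $\rho'=0$ and $\xi=R$. Then (9) and (10) follow from Step 1 and Lemma 1(b).

Otherwise $\gamma(\rho)\sim\kappa\rho^{1+\beta}$ for some $\kappa\ne0$ and $\beta>0$, with the corresponding asymptotics for $\gamma'$ and $\gamma''$. If $\beta>1$, then $\gamma(\rho)=o(\rho^2)$ and the Lipschitz property of $G$ gives $v=v_0$. Thus

$$\beta\le1\qquad\text{or}\qquad v=v_0. \tag{18}$$

We use the tangent to the curve $\rho\lambda(\rho)$ at $r$. With $b=\beta/(1+\beta)$, set

$$\lambda=\lambda^\circ,\qquad\tilde\lambda=\lambda^\circ+\gamma'(r)\zeta,\qquad\rho'=r-\frac{\gamma(r)}{\gamma'(r)}=(b+o(1))r,\qquad\xi=C-v_0\rho'.$$

Since $\gamma'(r)$ is small and has the sign of $\gamma(r)$, we have $\tilde\lambda\in\Lambda$. Also $\xi-R=(v-bv_0+o(1))r>0$. The ray in (9) is

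$$p(\rho)=\rho\lambda^\circ+T(\rho)\zeta,\qquad T(\rho)=\gamma'(r)(\rho-\rho'),\qquad\rho\ge\rho'.$$

We shall bound $G$ on this ray by interpolation. By Lemma 4(b), for $\theta\in[0,1]$ and small $\rho$,

$$G\big(\rho\lambda^\circ+\theta\gamma(\rho)\zeta\big)\le E_0(\rho)+(1-\theta)\big[G(\rho\lambda^\circ)-E_0(\rho)+2c_1\gamma(\rho)^2\big].$$

By (15), and since $\gamma(\rho)^2=o(\rho^2)$, it follows that for $\rho=O(r)$,

$$G\big(\rho\lambda^\circ+\theta\gamma(\rho)\zeta\big)\le E_0(\rho)+(1-\theta)(v-v_0+o(1))\rho^2/2. \tag{19}$$

**Step 3: Verification of (9).** Fix $s_0$ with $v_0s_0>2v$ and $s_0^\beta>1+\beta$.

First let $\rho'\le\rho\le s_0r$, and put $s=\rho/r$. Since $|\gamma|$ is convex near zero, $\theta:=T(\rho)/\gamma(\rho)$ lies in $[0,1]$. Taylor's formula with integral remainder, applied to $\gamma-T$ at $r$, gives uniformly

$$(1-\theta)\rho^2=(\chi(s)+o(1))(\rho-r)^2,$$

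where

$$\chi(s)=\frac{s^2-\psi(s)}{(s-1)^2},\qquad\psi(s)=(1+\beta)s^{2-\beta}-\beta s^{1-\beta}.$$

We have $\psi(1)=1$ and $\psi'(1)=2$, so $\chi$ extends continuously to $s=1$. If $\beta\le1$, then $\psi$ is convex. In that case $\psi(s)\ge2s-1$, and so $\chi\le1$. By (18), we have $(v-v_0)\chi\le v-v_0$ in all cases. Now (19) yields

$$G(p(\rho))\le E_0(\rho)+(v-v_0+o(1))(\rho-r)^2/2.$$

Since $v_0>0$, comparison with (17) gives $G(p(\rho))\le E+\rho R$.

Next let $\rho>s_0r$, and put $\bar p=(s_0r/\rho)\,p(\rho)$. Then $\bar p=s_0r\lambda^\circ+\theta\gamma(s_0r)\zeta$ with

$$0\le\theta\le\frac{s_0r\,\gamma'(r)}{\gamma(s_0r)}=(1+\beta)s_0^{-\beta}+o(1)<1.$$

By Lemma 1(b), (19), (15) and (16),

$$\frac{G(p(\rho))}{\rho}\le\frac{G(\bar p)}{s_0r}\le C-(v_0+o(1))\frac{s_0r}{2}<R.$$

This proves (9).

**Step 4: Verification of (10).** For $\rho\le3\rho'$, (15) gives

$$G(\rho\lambda^\circ)-\rho\xi=v_0\rho\rho'-\tfrac12v_0\rho^2+o(r^2)\le\tfrac12v_0b^2r^2+o(r^2).$$

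For $\rho>3\rho'$, the left side is negative by Lemma 1(b) and (15). On the other hand,

$$E-\rho'(\xi-R)=\big(\tfrac12v-bv+b^2v_0\big)r^2+o(r^2).$$

Thus (10) holds for small $r$ provided that $v(1-2b)+v_0b^2>0$. If $\beta\le1$, this is true because $b\le\frac12$. If $v=v_0$, the expression equals $v(1-b)^2>0$. By (18), the proof is complete. $\blacksquare$

## VI. Evaluation for Two Binary Relay Channels

For the binary symmetric channel (BSC) with crossover probability $\delta\in(0,\frac12)$, let $C_\delta$ be the capacity, $v_\delta$ the information variance, and $E_\delta(R)$ the sphere-packing exponent. Its Gallager function is

$$G_\delta(\rho)=\min_{\delta'}\{D(\delta'\|\delta)+\rho(\log2-H(\delta'))\},$$

where $D$ and $H$ are the binary divergence and entropy. This function is concave and increasing.

### A. The Full-Duplex Tandem

Let $X_1\to Y_2$ and $X_2\to Y_3$ be independent BSCs with crossover probabilities $\delta_1$ and $\delta_2$. Then

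$$G(p)=G_{\delta_1}(p_1)+G_{\delta_2}(p_2).$$

The upper bound follows by restricting $V$ to a pair of BSCs. For the lower bound, take independent uniform inputs. Then $I_1\ge I(X_1;Y_2)$ and $I_2\ge I(X_2;Y_3)$, and the divergence is at least the sum of the divergences of the two marginal channels.

By concavity, $E_0=\min\{G_{\delta_1},G_{\delta_2}\}$. In particular, two identical hops have $E_{\rm fb}(R)=E_\delta(R)$ near capacity. With feedback, the second hop causes no loss in the exponent.

### B. The Half-Duplex Tandem

Let $\mathcal X_1=\{0,1\}$ and $\mathcal X_2=\{0,1,*\}$. If $X_2=*$, the relay listens: $Y_2$ is $X_1$ passed through a BSC with crossover probability $\delta$, and $Y_3$ is an independent fair bit. Otherwise, $Y_3$ is $X_2$ passed through the same BSC, and $Y_2$ is an independent fair bit. The capacity is $C_\delta/2$.

Let $\alpha=P(X_2=*)$. Changing the crossover probability separately in the two modes gives

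$$G(p,P)\le\alpha G_\delta(p_1)+(1-\alpha)G_\delta(p_2).$$

Uniform inputs attain this bound for $\alpha\in\{0,1\}$. Hence $G(p)=\max_iG_\delta(p_i)$ and $E_0(\rho)=G_\delta(\rho/2)$. Near capacity,

$$E_{\rm fb}(R)=E_\delta(2R).$$

We make two observations about this example.

1. For relays with finite memory, [3] suggested the bound
$$\tilde E_{\rm cs}(R)=\max_P\min\{D(V\|W|P):\min_iI_i(P,V)\le R\}.$$
Here, changing only the less frequent mode shows that $\tilde E_{\rm cs}(R)\le\frac12E_\delta(2R)$. So this bound does not extend to general feedback codes.

2. It does not extend to general codes without feedback either. Give the sender and the relay independent uniform random codebooks of length $n$, and fix $E>0$. As in [19], the relay listens until the information density of some message reaches $n(R+E)$. It then sends its own codeword for that message in the remaining positions. The receiver looks for a relay codeword whose information density reaches $n(R+E)$ on some final segment.

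   By the maximal inequality for nonnegative martingales, a wrong message passes either test with probability at most $2e^{-nE}$ in total. The true message passes both tests unless a sum of $n$ independent BSC information densities is below $2n(R+E)+\log2$. By the Chernoff bound, we can take $E=(1-o(1))(C_\delta-2R)^2/(2v_\delta)$ as $R\uparrow C$. Thus $E(R)\sim E_\delta(2R)$, and Theorem 2 is asymptotically tight for this channel even without feedback.

## VII. Conclusion and Future Work

We have determined the reliability function of every positive relay channel with feedback at rates near capacity. We have also obtained a sphere-packing bound for all relay channels. Several questions remain open.

1. Theorem 3 does not cover channels with zero entries, and our proof does not give an explicit $R_0$.
2. The code uses full output feedback. We do not know how much feedback is needed to attain (3).
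3. With several relays, the weights range over a higher-dimensional simplex. The tangent construction of Section V uses the fact that there are only two cuts, so an extension would need a new argument.

## Appendix A: Proof of Lemma 1

We may restrict $V$ to the compact set of channels that vanish wherever $W$ does. On this set, the objective is continuous in $(p,P,V)$, concave in $P$, and $A$-Lipschitz in each $p_i$. This gives (a). Part (b) follows from

$$G(sp)/s=\max_P\min_V\{D(V\|W|P)/s+p\cdot I(P,V)\}.$$

Taking $V=W$ shows that $G(p,P)\le p\cdot I(P)$, so any minimizer has $D(V\|W|P)\le A|p|$. Pinsker's inequality and the uniform continuity of mutual information in the joint law then give (c).

For (d), the variational formula for mutual information gives

$$G(p,P)=\inf_o\sum_xP(x)\{d_o(x)+p\cdot a_o(x)\}.$$

The sum is finite, convex in $o$, and linear in $P$, and $P$ ranges over a compact convex set. The minimax theorem applies. $\blacksquare$

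## Appendix B: Proof of Lemma 3

Positivity of $E_0(\rho)$ for small $\rho$ follows from Lemma 1(c). Fix $\lambda$, and consider

$$\mathcal S=\{(\mu,P):\mu\in\Lambda,\ \mu_1\ge\lambda_1,\ G(\rho\mu,P)\ge E_0(\rho)\}.$$

This set is compact and has nonempty convex fibers over a segment, so it is connected. By Lemma 1(c), all its points satisfy $\mu\cdot I(P)\ge C-o(1)$ as $\rho\downarrow0$. In particular, $I_1(P)>C/2$ on the fiber over $(1,0)$.

If the fiber over $\lambda$ contains a point with $I_1(P)\ge C/2$, we are done. Otherwise, by connectedness, $\mathcal S$ contains a point $(\mu,P)$ with $I_1(P)=C/2$. This forces $I_2(P)\ge C-o(1)$. By Lemma 1(c), a minimizer $V$ in $G(\rho\lambda,P)$ then has $I_1(P,V)\le I_2(P,V)$. Since $\mu_1\ge\lambda_1$,

$$G(\rho\lambda,P)\ge D(V\|W|P)+\rho\mu\cdot I(P,V)\ge G(\rho\mu,P)\ge E_0(\rho).$$

All the estimates are uniform in $\lambda$. $\blacksquare$

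## Appendix C: Proof of Lemma 4

Let $\omega$ be the least entry of $W$, and let $|p|\le\frac14$. Let $V$ be a minimizer in $G(p,P)$, with $V=W$ on rows outside the support of $P$.

The channel $V$ has no zero entry. Otherwise, in the direction of $W$, the divergence would have slope $-\infty$, while the convex functions $I_i$ have slopes bounded above.

Let $\mu$ be the least entry of $V$ on rows in the support. On such a row, stationarity says that

$$\log\frac{V(y|x)}{W(y|x)}+p_1\log\frac{V(y|x)}{V(y|x_2)}+p_2\log\frac{V_3(y_3|x)}{(PV_3)(y_3)}$$

does not depend on $y$. Here $V(y|x_2)$ is computed under $P\times V$. The last two terms together have absolute value at most $|p|\log(1/\mu)$. The first term is nonnegative for some $y$ and nonpositive for some $y$. Hence

$$|\log(V/W)|\le2|p|\log(1/\mu).$$

This gives $\mu\ge\omega\mu^{1/2}$. Therefore $V\ge\omega^2$ and $V-W=O(|p|)$, uniformly in $P$.

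Parametrize $P$ by $(P_{X_2},P_{X_1|X_2})$. On the set $\{V\ge\omega^2\}$, all arguments of logarithms are bounded away from zero. The objective is thus analytic in a neighborhood of a compact semialgebraic set of parameters. The same parametrization shows that $U$ is continuous.

*Part (a).* With $\Delta=V-W=O(|p|)$, the objective equals

$$p\cdot I(P)+\sum_{x,y}P(x)\Big\{\frac{\Delta(y|x)^2}{2W(y|x)}+\Delta(y|x)\,p\cdot\iota(x,y)\Big\}+O(|p|^3).$$

Subject to the rows of $\Delta$ summing to zero, the minimum of the sum is $-\frac12U(P,p)$. It is attained at a $\Delta$ of order $|p|$.

*Part (b).* Let $V$ and $V'$ be minimizers for $p$ and $p'$, and let $z=\sum_xP(x)\|V'(\cdot|x)-V(\cdot|x)\|_1$. By the optimality of $V$, the convexity of $I_i$ and Pinsker's inequality,

$$D(V'\|W|P)+p\cdot I(P,V')\ge G(p,P)+D(V'\|V|P)\ge G(p,P)+z^2/2.$$

Also $\|I(P,V')-I(P,V)\|\le c_2z$ for a constant $c_2$, because both channels are at least $\omega^2$. Minimizing over $z$ gives

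$$G(p',P)\ge G(p,P)+(p'-p)\cdot I(P,V)-\tfrac12c_2^2\|p'-p\|^2.$$

So $G(p,P)+\frac12c_2^2\|p\|^2$ has a supporting affine function at every point, and is convex. Maximizing over $P$ preserves convexity.

*Part (c).* Suppose that $U(P,\lambda)=0$. Then $\lambda\cdot\iota(x,\cdot)$ is constant for each $x$ in the support. If $x$ and $x'$ in the support share the letter $x_2$, it follows that

$$\lambda_1\log\frac{W(y|x)}{W(y|x')}+\lambda_2\log\frac{W_3(y_3|x)}{W_3(y_3|x')}$$

is constant in $y$. Its mean under $W(\cdot|x')$ is at most zero. Its mean under $W(\cdot|x)$ is at least $\lambda_1D(W(\cdot|x)\|W(\cdot|x'))$. Hence $\lambda_1\iota_1=0$ on the support.

It follows that $\lambda_2\iota_2(x,\cdot)$ is constant. A constant log-ratio of two distributions is zero, so $\lambda\cdot I(P)=0$.

*Part (d).* We use two facts about the structure $\mathbb R_{\rm an}$ of globally subanalytic sets [20], [21]. Its definable sets are closed under Boolean operations and projections. Moreover, a definable function on an interval $(0,\epsilon)$ agrees, near zero, with a convergent series $\sum_{k\ge k_0}\alpha_k\rho^{k/m}$ for some positive integer $m$.

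The objective restricted to $\{V\ge\omega^2\}$ is definable. Hence so are $G(p)$ for $|p|\le\frac14$, the function $E_0(\rho)$ for $\rho\le\frac14$, and the minimizer $\lambda(\rho)$ with the least first component. $\blacksquare$

## Appendix D: Proof of (14)

Let $v$ be the constant in (15). For any $P\in\Pi$, Lemma 4(a) gives

$$E_0(\rho)\ge G(\rho\lambda(\rho),P)\ge C\rho-\tfrac12\rho^2U(P,\lambda^\circ)-o(\rho^2).$$

Hence $v\le\min_{P\in\Pi}U(P,\lambda^\circ)$.

Conversely, fix $\lambda\in\Lambda^*$, and let $\Pi_\lambda$ be the compact convex set on which $\lambda\cdot I(P)=C$. Call a real number $k$ admissible if $\lambda+k\rho\zeta\in\Lambda$ for small $\rho>0$. For admissible $k$ we have $E_0(\rho)\le G(\rho\lambda+k\rho^2\zeta)$. Lemma 4(a) and compactness then give

$$v\ge\sup_k\ \min_{P\in\Pi_\lambda}\{U(P,\lambda)-2k(I_1(P)-I_2(P))\}. \tag{20}$$

If $\lambda_i>0$, the concave function $I_i$ is affine on $\Pi_\lambda$. By the strict concavity of entropy, the output law in the denominator of $\iota_i$ is then the same for all $P\in\Pi_\lambda$, wherever it is defined. It follows that $U(\cdot,\lambda)$ is affine on $\Pi_\lambda$.

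The expression in braces in (20) is therefore convex in $P$. For interior $\lambda$ it is affine. For $\lambda=(1,0)$, only $k\le0$ is admissible, and the second term is $2|k|(C-I_2(P))$. The case $\lambda=(0,1)$ is symmetric.

By the minimax theorem, we may exchange the supremum and the minimum in (20). The supremum over $k$ equals $U(P,\lambda)$ if $P\in\Pi$, and is infinite otherwise. Thus $v\ge\min_{P\in\Pi}U(P,\lambda)$ for every $\lambda\in\Lambda^*$. $\blacksquare$
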